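\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\LL}{\mathscr{L}}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title{Dimensions of spaces of level one Siegel modular forms in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For weights $m_1\geq\dots\geq m_n\geq n+1$, Taïbi expressed the dimension of the space of level one Siegel cusp forms of genus $n$ in terms of numbers of self-dual cuspidal representations of general linear groups. We give a formula valid in every weight, both for cusp forms and for the whole space of modular forms.

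The main step is to determine, in terms of its standard L-function, all the genera to which a cuspidal eigenform lifts under Siegel's operator.

Besides Taïbi's numbers, the formula involves central L-values and, for some weights, irregular representations. These data cannot be avoided. For example, the dimension in genus $6$ and weight $(\ell,\ell,\ell,\ell,4,4)$ is the number of elliptic eigenforms of weight $2\ell-4$ with vanishing central value.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma_n=\Sp_{2n}(\Z)$, let $m=(m_1\geq\dots\geq m_n)$ be a dominant weight for $\GL_n$ with $k:=m_n\geq0$, and let $S_m(\Gamma_n)\subset M_m(\Gamma_n)$ be the spaces of Siegel cusp forms and modular forms of weight $m$. In \cite{Tai} Taïbi uses the trace formula to count three families of self-dual level one cuspidal representations of general linear groups over $\Q$. Write $I_w$ for the representation of $W_\R$ induced from $(z/|z|)^{2w}$, so that $I_0=1\oplus\sgn$. For strictly decreasing $w_i$ the families are:
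\begin{itemize}
\item $S(w_1,\dots,w_t)$, with real parameter $\bigoplus I_{w_i}$ and $w_i\in\frac12+\Z_{\geq0}$;
\item $O_o(w_1,\dots,w_t)$, with real parameter $\sgn^t\oplus\bigoplus I_{w_i}$ and $w_i\in\Z_{>0}$;
\item $O_e(w_1,\dots,w_{2t})$, with real parameter $\bigoplus I_{w_i}$ and $w_i\in\Z_{\geq0}$.
\end{itemize}
He deduces $\dim S_m(\Gamma_n)$ when $k\geq n+1$, which is the range of the holomorphic discrete series. We remove this restriction, and we also treat $M_m(\Gamma_n)$. The work has three parts:
\begin{enumerate}
\item decide which cusp forms lie in the image of a power of Siegel's operator $\Phi$,
\item list the square-integrable eigenforms using Arthur's classification,
\item use the first part to single out the cuspidal ones in this list.
\end{enumerate}

A formal Arthur parameter is a sum $\psi=\boxplus_i\pi_i[d_i]$ of distinct \emph{blocks}, and $[d]$ stands for $1[d]$. In section \ref{secPsi} we define a finite set $\Psi_m$ of level one parameters, by explicit conditions on the real components of the $\pi_i$. Call $\pi$ \emph{irregular} if its real parameter is a sum of distinct $I_w$ with $w>0$, together with either two equal characters or three characters. All L-functions are taken without archimedean factor, and a pole counts as a non-zero value.

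\begin{theointro}\label{thmA}
Let $n\geq1$, let $m$ be any weight, and put $k=m_n$ and $a=2(n-k)+1$. Let $\Psi_m^\cusp$ be the set of $\psi\in\Psi_m$ which do not satisfy the following condition.
\begin{itemize}
\item[\textup{(R)}] $k$ is even, $k<n$, $[a]$ is a block of $\psi$, and $L\left(\frac{a-d}2,\pi\right)\neq0$ for every other block $\pi[d]$.
\end{itemize}
\begin{enumerate}
\item We have $\dim S_m(\Gamma_n)=|\Psi_m^\cusp|$.
\item If $k$ is odd then $M_m(\Gamma_n)=S_m(\Gamma_n)$. If $k$ is even then
$$\dim M_m(\Gamma_n)=|\Psi_m^\cusp|+\sum_{0\leq r<n,\ m_{r+1}=k}\big|\{\psi\in\Psi^\cusp_{(m_1,\dots,m_r)}\ :\ \psi\text{ lifts}\}\big|,$$
where ``lifts'' means that $L(s,\psi)$ satisfies the conditions of Theorem \ref{thmB}. For $r=0$ the only parameter is $[1]$.
\item Every $\pi_i$ occurring here belongs to one of the three families or is irregular. Irregular representations never occur in the sum over $r$. They occur in $\Psi_m$ only if $k=n$, or if $k<n$, $n\geq3a$ and $m_{2k-n}=k$.
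\end{enumerate}
\end{theointro}

Whether $L(s,\pi)$ vanishes at a point of $\frac12\Z$ other than $\frac12$ is decided by $\pi_\infty$. So the only arithmetic condition in (R) concerns the central values for the blocks $\pi[a-1]$. Likewise, the only arithmetic data in part 2 are orders of vanishing at $\frac12$.

Theorem \ref{thmA} relies on Arthur's classification \cite{Art}, as \cite{Tai} does. The next result does not.

\begin{theointro}\label{thmB}
Let $r\geq0$ and let $g\in S_{(m_1,\dots,m_r)}(\Gamma_r)$ be an eigenform. Let $k$ be even with $0\leq k\leq m_r$, let $j\geq1$, and put $n=r+j$, $h=k-r$ and $\nu(y)=\ord_{s=y}L(s,g)$. Then $g\in\Phi^jM_{(m_1,\dots,m_r,k,\dots,k)}(\Gamma_n)$ if and only if the following holds, where $i$ and $y$ denote integers.
\begin{enumerate}
\item Case $h\leq0$: we have $\nu(y)>\nu(1-h)$ for $1-h<y\leq n-k+1$.
\item Case $h\geq1$: let $\eta\in\{0,1\}$ be the parity of $k/2+\nu(h)$, and for $0<i<h$ let $N(i)=\lceil i/2\rceil+\nu(h-i)-\nu(h)$. Then
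\begin{enumerate}
\item $N(i)\geq1$ for $0<i<h$ with $i\leq j$;
\item $N(i)\geq1+\eta$ for $0<i<h$ with $i\geq2h-1-j$;
\item if $j\geq2h-1$, then $\eta=0$ and $\nu(y)\geq\nu(h)$ for $h<y\leq n-k+1$.
\end{enumerate}
\end{enumerate}
\end{theointro}

One would like a formula in every weight involving only Taïbi's three families. We do not obtain one, and the extra data really do contribute. Corollary \ref{corsix} identifies certain dimensions in genus $6$ with numbers of vanishing central values. For $k=n$, the irregular representations of $\GL_{2n+1}$ with the right real parameter each contribute $1$. We compute neither of these numbers in general; already in genus $2$ the second one is the subject of a vanishing conjecture \cite{CG}. For $n\leq8$ and $k\neq n$ there is no irregular term, and the required cardinalities are known by \cite{Tai,CT}.

Let us describe earlier work. The assumption on real packets made in \cite{Tai} was proved in \cite{AMR}. Chenevier and Taïbi \cite{CT} made the formula for $k\geq n+1$ effective up to genus $8$. They also computed the cusp forms of scalar weight $k\leq13$ in every genus, and observed that irregular weights intervene when $k\leq n$. Their local input is the work of Mœglin and Renard \cite{MR3} on packets containing scalar lowest weight modules. We deduce what we need about other weights from \cite{MR1,MR2,MR3}.

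Lifting cusp forms by values and residues of Eisenstein series is Weissauer's method \cite{We2}, and liftability to all genera is tied to theta series and L-values by his work and that of Böcherer \cite{Boc}. Our recursion for constant terms is modelled on that of Kudla and Rallis \cite{KR}. The role of central values in separating cuspidal from residual forms was brought out by Mœglin \cite{Moe}. We are not aware of an earlier determination of the image of $\Phi$, or of $\dim M_m(\Gamma_n)$, in all weights.

\section{Notations and definitions}

Let $K\simeq\mathrm U(n)$ be the maximal compact subgroup of $\Sp_{2n}(\R)$ and write $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. Let $(\rho_m,F_m)$ be the representation of highest weight $m$; its \emph{degree} is $\sum m_i$. Put $\tau_i=m_i-i$, a strictly decreasing sequence. Let $\LL(m)$ be the irreducible $(\mathfrak g,K)$-module with a $K$-type $F_m$ killed by $\mathfrak p^-$. Its infinitesimal character has eigenvalues $0,\pm\tau_1,\dots,\pm\tau_n$.

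We view modular forms as $F_m$-valued automorphic forms. The dimension of the subspace $M^2_m\subset M_m(\Gamma_n)$ of square-integrable forms is the multiplicity of $\LL(m)$ in the level one discrete spectrum. We shall use the following standard fact.
\begin{itemize}
\item[(C)] A square-integrable $F_m$-valued automorphic form with the Casimir eigenvalue of $\LL(m)$ is holomorphic.
\end{itemize}
Indeed, in a unitary module the squared norm of $\mathfrak p^-$ on a $K$-type $F_m$ is proportional to the difference between the Casimir eigenvalue and that of $\LL(m)$.

Eigenforms are taken for the Hecke algebra of $\Sp_{2n}$, and $L(s,f)$ is the standard L-function. In genus $0$ there is the form $1$, with L-function $\zeta$. For $r=n-j$, the operator $\Phi^j$ maps $M_m(\Gamma_n)$ to $M_{(m_1,\dots,m_r)}(\Gamma_r)$, and it vanishes unless $m_{r+1}=\dots=m_n$ is even \cite{We1}. It is compatible with Hecke operators. If $f$ is an eigenform and $g=\Phi^jf\neq0$, then $g$ is an eigenform and, Euler factor by Euler factor,
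\begin{equation}\tag{Z}
L(s,f)=L(s,g)\prod_{i>r}\zeta(s-\tau_i)\zeta(s+\tau_i).
\end{equation}
Finally $\Gamma_\R,\Gamma_\C$ are the usual Gamma factors and $\xi=\Gamma_\R\zeta$.

\section{Computation of the image of Siegel's operator}

In this section $g,k,h$ are as in Theorem \ref{thmB}, $m'=(m_1,\dots,m_r)$ and $m=(m',k,\dots,k)$. We say that $g$ \emph{lifts to depth $j$} if $g\in\Phi^jM_m(\Gamma_{r+j})$. It then lifts to every smaller depth.

\subsection{Constant terms}

Let $\mathbf P_j$ be the standard parabolic subgroup with Levi factor $\GL_1^j\times\Sp_{2r}$. The restriction of $F_m$ to $\mathrm U(r)$ contains $F_{m'}$ once, and $\mathrm U(j)$ acts on this subspace by $\det^k$. The other constituents have smaller degree, so they do not occur in $\LL(m')$. By Frobenius reciprocity $F_m$ occurs once in $|\cdot|^{x_1}\times\dots\times|\cdot|^{x_j}\rtimes\LL(m')$.

Thus $g$ determines an unramified $F_m$-valued section, which we denote $e^x=e^{x_1}\otimes\dots\otimes e^{x_j}$. Let $Z'$ be the upper left $r\times r$ corner of $Z$. Then $e^x$ is the holomorphic function $g(Z')$ for
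$$x=v:=(h-j,\dots,h-2,h-1).$$

An automorphic form is \emph{concentrated on $\mathbf P_j$} if its cuspidal components along the other standard parabolic subgroups vanish. Such a form is determined by its constant term along $\mathbf P_j$, and we identify the two. It is square-integrable if and only if all the partial sums $x_1+\dots+x_i$ of all its exponents $x$ are negative \cite[I.3.7, I.4.11]{MW}. A holomorphic form has no exponent other than $v$ along $\mathbf P_j$.

\begin{lemm}\label{lemlift}
The form $g$ lifts to depth $j$ if and only if some automorphic form concentrated on $\mathbf P_j$ has constant term $e^v$. Such a form is holomorphic, and it is square-integrable if and only if $j\geq2h$.
\end{lemm}
\begin{proof}
Given a lift, take its component for the decomposition according to cuspidal support \cite[III.3.2]{MW}. Conversely, the $\mathfrak p^-$-derivatives of such a form have no cuspidal component, so they vanish. The last assertion is read off from $v$.
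\end{proof}

\subsection{The intertwining operator in rank one}

For $j=1$ the global intertwining operator maps $e^s$ to $\gamma(s)e^{-s}$, where $\gamma$ is meromorphic and $\gamma(s)\gamma(-s)=1$.

\begin{prop}\label{propgamma}
We have
$$\gamma(s)=(-1)^{k/2}\frac{\Gamma_\C(s)}{\Gamma_\R(s+1+h)\Gamma_\R(s+1-h)}\prod_{l=1}^r\frac{2\pi}{s+\tau_l}\cdot\frac{L(s,g)}{L(s+1,g)}.$$
\end{prop}
\begin{proof}
The last factor comes from the finite places, by the Gindikin--Karpelevich formula. We compute the real factor $\gamma_\infty$ for $\mathrm{Re}\,s$ large.

Put $2\sigma=s+1-h$. The section is $(\det\mathrm{Im}Z/\det\mathrm{Im}Z')^\sigma g(Z')$. We act on it by $wu$, where $w$ is the inversion in the last coordinate, and integrate over $u=(\lambda,\lambda',p)$ in the Heisenberg group $\R^r\times\R^r\times\R$. To find the scalar we may replace $g$ by the matrix coefficient $\rho_{m'}((Z'+i)/2i)^{-1}$ of $\LL(m')$, evaluate at $Z=i1_{r+1}$ and project to $F_{m'}$. Set
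$$z=\lambda'+i\lambda,\quad q=|z|^2,\quad\alpha=p+i,\quad\beta=\alpha+iq/2,\quad\omega=\alpha+{}^tz\lambda.$$
Then $u(Z)=\left(\begin{smallmatrix}i&z\\{}^tz&\omega\end{smallmatrix}\right)$, and the automorphy factor of $wu$ is $\left(\begin{smallmatrix}1&0\\{}^tz&\omega\end{smallmatrix}\right)\left(\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right)$. So the integrand is
$$(1+p^2+q)^{-\sigma}\,\omega^{-k}\,\rho_{m'-k}\Big(1-\frac{\lambda\,{}^tz}{\omega}\Big)\,\rho_{m'}\Big(1-\frac{z\,{}^tz}{2i\omega}\Big)^{-1}.$$
The two matrices are the identity on $\ker{}^tz$, and their determinants are $\alpha/\omega$ and $\beta/\omega$. Moreover $1+p^2+q=\alpha^2-2i\beta$.

Assume $r\geq1$ and take traces. By Weyl's formula, the character of $\rho_{m'-k}$ at $(t,1,\dots,1)$, divided by its dimension, is
$$(r-1)!\,(t-1)^{1-r}\sum_l t^{\tau_l-h}\prod_{l'\neq l}(\tau_l-\tau_{l'})^{-1}.$$
Here $t=\alpha/\beta$, so $q/(t-1)=2i\beta$. The measure $dz$ becomes $\pi^rq^{r-1}dq/(r-1)!$. Therefore
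$$\gamma_\infty(s)=\pi^r(2i)^{r-1}\sum_l\frac{\int_\R\int_0^\infty H_l\,dq\,dp}{\prod_{l'\neq l}(\tau_l-\tau_{l'})},\qquad H_l=\alpha^{\tau_l-h}\beta^{-\tau_l-1}(\alpha^2-2i\beta)^{-\sigma}.$$
The vector field $\mathcal V=\alpha\partial_p+(2q-2i\alpha)\partial_q$ has divergence $3$, and $\mathcal V\alpha=\alpha$, $\mathcal V\beta=2\beta$. Hence $H_l\mathcal V$ has divergence $-(s+\tau_l)H_l$, and Stokes' formula gives
$$(s+\tau_l)\iint H_l=-2iJ,\qquad J=\int_\R\frac{dp}{(p+i)^h(1+p^2)^\sigma}=\frac{i^{-h}\,\Gamma_\C(s)}{\Gamma_\R(s+1+h)\Gamma_\R(s+1-h)}.$$
The last equality is Cauchy's beta integral. Summing the partial fractions yields $\gamma_\infty(s)=(-2\pi i)^rJ/\prod_l(s+\tau_l)$, which is also true for $r=0$.
\end{proof}

Let $o(y)=\ord_{s=y}\gamma(s)$, an odd function of $y\in\Z$. Put $N_u(i)=\sum_{t=1}^io(u-t)$ and $N=N_h$; the next corollary shows that this agrees with the notation of Theorem \ref{thmB}. For $u\geq1$ define $\eta_u\in\{0,1\}$ by
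$$(-1)^{\eta_u}=\lim_{\delta\to0}\prod_{|y|<u}\gamma(y+\delta)=\gamma(0)(-1)^{o(1)+\dots+o(u-1)}.$$

\begin{coro}\label{cororders}
If $h\leq0$ then $N(i)=\nu(i+1-h)-\nu(1-h)$ for all $i\geq0$. If $h\geq1$ then $\eta_h=\eta$, we have $N(i)=\nu(i+1-h)-\nu(h)$ for $i\geq2h-1$, and for $0\leq i<h$
$$N(i)=N(2h-1-i)=\lceil i/2\rceil+\nu(h-i)-\nu(h),\qquad\eta_{h-i}\equiv\eta+N(i)\bmod2.$$
\end{coro}
\begin{proof}
Since $\tau_l\geq h$, the factor $\gamma_\infty$ is finite and non-zero at every $y\geq\max(h,1-h)$. This gives the case $h\leq0$ and the range $i\geq2h-1$.

Let $h\geq1$, and let $r_0\in\{0,1\}$ be the parity of $r$. The function $\Lambda(s)=\Gamma_\R(s+r_0)\prod_l\Gamma_\C(s+\tau_l)L(s,g)$ satisfies $\Lambda(s)=\Lambda(1-s)$ by the doubling method \cite{LR}; the root number is $(-1)^{\sum m_l}=1$. Proposition \ref{propgamma} reads
$$\gamma(s)=(-1)^{k/2}\frac{\Lambda(s)}{\Lambda(s+1)}\prod_{0<y<h,\ y\not\equiv h\ (2)}\frac{s-y}{s+y}.$$
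The values of $N$ follow. In the limit defining $\eta_h$ each fraction $\frac{s-y}{s+y}$ contributes $1$, and the $\Lambda$-factors telescope to $\Lambda(h-\delta)/\Lambda(h+\delta)$.
\end{proof}

\subsection{Eisenstein series}

For $u\in\Z$ let $E_{u,j}(\delta)$ be the Eisenstein series attached to the section $e^{u-j+\delta}\otimes\dots\otimes e^{u-1+\delta}$. It is induced from $|\det|^{u-(j+1)/2+\delta}\boxtimes g$ on $\GL_j\times\Sp_{2r}$, and it is concentrated on $\mathbf P_j$. We set $E_{u,0}=g$. Orders and Laurent coefficients are taken at $\delta=0$.

The exponents of $E_{u,j}$ are obtained by reflecting the last $i$ entries and shuffling them with the others. Sorting by the first entry, and using the factor $c(s)=\xi(s)/\xi(s+1)$ for the short roots, we get
\begin{equation}\label{rec}
E_{u,j}=e^{u-j+\delta}\otimes E_{u,j-1}+\gamma(u-1+\delta)\frac{\xi(2u-1-j+2\delta)}{\xi(2u-2+2\delta)}\,e^{1-u-\delta}\otimes E_{u-1,j-1}.
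\end{equation}
At $\delta=0$ each exponent $x$ is a shuffle of initial segments of the increasing sequences $p_t=u-j-1+t$ and $q_t=t-u$. If $j\leq2u-1$ then $q_t\leq p_t$, so
\begin{equation}\label{expo}
x_1+\dots+x_i\leq p_1+\dots+p_i\qquad(1\leq i\leq j).
\end{equation}
For $i=j$, equality holds only for the section itself and, when $j=2u-1$, for its total reflection.

\begin{lemm}\label{lemaxis}
For $u\geq1$ the series $E_{u,2u-1}$ has order $\eta_u$. It equals $Y(\delta)+c_u(\delta)Y(-\delta)$, where $Y(\delta)=e^{1-u+\delta}\otimes E_{u,2u-2}(\delta)$ and $c_u(0)=(-1)^{\eta_u}$.
\end{lemm}
\begin{proof}
The point $\delta=0$ is on the unitary axis, so the series is holomorphic there \cite[VI.2]{MW}. It satisfies $E(\delta)=c_u(\delta)E(-\delta)$ with
$$c_u(\delta)=\prod_{|y|<u}\gamma(y+\delta)\prod_{-u<y<y'<u}c(y+y'+2\delta).$$
In the second product match $(y,y')$ with $(-y',-y)$. The $u-1$ pairs of sum $0$ and the $u-1$ couples of sum $\pm1$ each contribute $-1$ in the limit, and the rest contribute $1$. So $c_u(0)=(-1)^{\eta_u}$.

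The expression with $Y$ follows from \eqref{rec} and the functional equation. If $\eta_u=1$ the series vanishes at $0$. The terms whose exponent has sum $0$ at $\delta=0$ add up to $e^{p+\delta}+c_u(\delta)e^{p-\delta}$, which has order exactly $\eta_u$.
\end{proof}

\begin{lemm}\label{lemexp}
Let $1\leq j\leq2u-2$. Then $E_{u,j}$ is a sum of terms between which no cancellation occurs. They fall into the following non-empty classes:
\begin{itemize}
\item $\mathrm I_i$ for $0\leq i\leq\min(j,u-1)$, of order $N_u(i)$;
\item $\mathrm{II}_i$ for $2u-1-j\leq i\leq u-1$, of order $N_u(i)-1+\eta_{u-i}$.
\end{itemize}
The class $\mathrm I_0$ is the section itself. The classes $\mathrm I_j$ and $\mathrm{II}_{2u-1-j}$, when they exist, have a single term. It is a scalar multiple of $e^{1-u-\delta}\otimes\dots\otimes e^{i-u-\delta}\otimes E_{u-i,j-i}$, with $i=j$ and $i=2u-1-j$ respectively.
\end{lemm}
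\begin{proof}
Iterate \eqref{rec}, and stop on reaching some $E_{u',0}$ (class I) or some $E_{u',2u'-1}$ (class II). Let $i$ be the number of times that the second term is chosen. The quantity $2u-1-j$ goes up by one with the first term and down by one with the second. This gives the ranges for $i$ and the last assertion.

The quotient of $\xi$-values is finite and non-zero, except for a simple pole at the step that reaches class II. With Lemma \ref{lemaxis} this gives the orders. Where two paths first differ, their exponents $u-j$ and $1-u$ are distinct, so nothing cancels.
\end{proof}

The next lemma is a Maass--Selberg argument.

\begin{lemm}\label{lemMS}
Assume that $g$ lifts to depth $j\geq\max(1,2h-1)$, and put $u=j+1-h$. If $j\geq2h$ then $E_{u,j}$ has a pole. If $j=2h-1$ then $\eta_h=0$.
\end{lemm}
\begin{proof}
Suppose not, and let $f$ be the lift of Lemma \ref{lemlift}. Put $F=E_{u,j}(0)$ in the first case. In the second case $E_{u,j}(0)=0$, and we put $F=E_{u,j}'(0)$. In both cases $F$ and $f$ have the same Casimir eigenvalue, so the one-form
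$$\varpi=\mathrm{Re}\big(\langle\nabla F,f\rangle-\langle F,\nabla f\rangle\big)$$
on the locally symmetric space is coclosed.

Let $\mathbf P$ be the parabolic subgroup with Levi factor $\GL_j\times\Sp_{2r}$, and let $t=\log|\det|$ on $\GL_j$. For the sequence $p$ of \eqref{expo} we have $\sum_{l\leq i}(p_l+v_l)=i(i-j)$. So for every exponent $x$ of $F$ the partial sums of $x+v$ are negative, except for the full sum of the terms where equality holds in \eqref{expo}. Those terms add up to $\varphi(t)e^v$. Here $\varphi=\exp((j+1-2h)t)$ in the first case. In the second case $\varphi=2t$, after subtracting a multiple of $f$ from $F$. Their contribution to $\varpi$ is $\varpi_0=|e^v|^2d\varphi$.

On a Siegel set use the logarithms $b_1,\dots,b_n$ of the simple roots as coordinates, so that $b_j$ corresponds to $\mathbf P$. By \cite[I.2.10, I.4.1]{MW} and the cuspidality of $g$, the product of $|\varpi|$ with the volume density decreases exponentially in each $b_i$ with $i\neq j$. It grows at most polynomially in $b_j$. For $\varpi-\varp_0$ it decreases exponentially in $b_j$ as well.

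Let $\mathfrak d$ be the logarithm of the ratio between the $(j+1)$-th and $j$-th successive minima of $\Z^{2n}$. It is a $\Gamma_n$-invariant Lipschitz function, equal to $b_j+O(1)$ on the Siegel set. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The form $\chi(\mathfrak d-T)\varpi$ is integrable and the metric is complete, so
$$\int\langle d\chi(\mathfrak d-T),\varpi\rangle=0.$$
For large $T$ the region $\mathfrak d\geq T$ embeds in the quotient by $\Gamma_n\cap\mathbf P(\Q)$, and replacing $\varpi$ by $\varpi_0$ changes the integral by $o(1)$. The product of $|e^v|^2\varphi'(t)$ with the volume density does not depend on $t$. Integrating first in $t$, we find that $\varpi_0$ contributes a non-zero multiple of $\|g\|^2$ independent of $T$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We argue by induction on $j$. We may assume that $g$ lifts to depth $j-1$ and that the conditions hold for $j-1$.

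\emph{Case $j\leq2h-2$.} By Corollary \ref{cororders}, conditions (a) and (b) say exactly that in $E_{h,j}$ every class other than $\mathrm I_0$ has positive order. If they hold, then $E_{h,j}(0)=e^v$ and $g$ lifts.

Suppose that they fail and that a lift $f$ as in Lemma \ref{lemlift} exists. Only one class is new compared with $j-1$. It is $\mathrm I_j$ if $j<h$, and $\mathrm{II}_{2h-1-j}$ otherwise. So this class has order $\leq0$, and it alone gives the leading Laurent coefficient $F\neq0$ of $E_{h,j}(\delta)-f$. The exponents of $F$ begin with the negative entries $1-h,\dots,i-h$. In class II these are followed by an exponent of some $E_{u,2u-1}$, whose partial sums are $\leq0$ by \eqref{expo}. Hence $F$ is square-integrable, and holomorphic by (C). Its exponent must then be $v$. But $v_1=h-j\neq1-h$, a contradiction.

\emph{Case $j=2h-1$.} The only new condition is $\eta=0$, and it is necessary by Lemma \ref{lemMS}. If it holds, the previous case and Lemma \ref{lemaxis} give $E_{h,2h-1}(0)=2e^v$.

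\emph{Case $j\geq2h$.} Put $u=j+1-h$ and apply Lemma \ref{lemexp} to $E_{u,j}$. Write $l=j-i$. Since $o$ is odd, $N_u(i)=N(l)-N(j)$.

Let $h\leq0$. There is no class II, and $N(l)\geq1$ for $0<l<j$. So the series has a pole if and only if $N(j)\geq1$. In that case its leading coefficient comes from $\mathrm I_j$ alone and is a multiple of $e^v$.

Let $h\geq1$, so that $\eta=0$. The classes I have $h\leq l\leq j$, and $N(l)\geq0$ for $l<j$. The classes II have $h\leq l\leq2h-1$. For $l<2h-1$ their order exceeds $-N(j)$, by (a) and (b). For $l=2h-1$ the order is $-1-N(j)$. So the series has a pole if and only if $N(j)\geq0$. Its leading coefficient is then a multiple of $e^{1-u}\otimes\dots\otimes e^{-h}\otimes E_{h,2h-1}(0)=2e^v$.

In both situations, by Corollary \ref{cororders}, there is a pole exactly when the new condition holds, and a pole gives a lift. Without a pole there is no lift, by Lemma \ref{lemMS}. \qed

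\section{Endoscopic decomposition of the square-integrable forms}

\subsection{Characters of lowest weight modules}

Let $V$ be a finite sum of lowest weight modules. Put $T_i=t_i+t_i^{-1}$ and
$$[V]=\mathrm{ch}_K(V)\prod_{i<j}(T_j-T_i)\prod_i(t_i^{-1}-t_i).$$
This is an alternating function of $t$. We write $b_{y_1}\wedge\dots\wedge b_{y_n}$ for $\det(t_i^{y_j})$, and $b_X$ for the wedge of the $b_y$, $y\in X$, in decreasing order. The term of least degree in $[\LL(m)]$ is $b_{\{\tau_i\}}$, so $[V]$ determines the constituents of $V$. Put $U_A^\pm=\bigwedge_{y=1}^A(b_{-y}\pm b_y)$.

Let $X=\{x_1>\dots>x_\kappa\}\subset\Z_{\geq0}$ and $A=n-\kappa\geq0$. The compact group $\mathrm O(2\kappa)$ has one irreducible representation $\sigma_X$ of infinitesimal character $X$ if $0\notin X$. If $0\in X$ it has two, $\sigma_X^0$ and $\sigma_X^1=\sigma^0_X\otimes\det$, where $\sigma_X^0$ occurs first in the tensor algebra. Their theta lifts to $\Sp_{2n}(\R)$ are zero or irreducible unitary lowest weight modules \cite{KaV}. The following is a case of Enright's formula \cite{Enr}.

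\begin{lemm}\label{lemchar}
We have $[\theta(\sigma_X)]=b_X\wedge U_A^-$ and $[\theta(\sigma_X^\iota)]=\frac12b_X\wedge(U_A^-+(-1)^\iota U_A^+)$.
\end{lemm}
\begin{proof}
The trace of $(g,t)$ on the Fock space is $\prod_it_i^\kappa\det(1-t_ig)^{-1}$. Let $g\in\mathrm{SO}(2\kappa)$ have eigenvalues $z_l^{\pm1}$, and put $Z_l=z_l+z_l^{-1}$. The trace is then $\prod(T_i-Z_l)^{-1}$. After multiplication by the two Weyl denominators, the Cauchy--Vandermonde identity turns it into a determinant with columns
$$\frac{t^{-1}-t}{T-Z_l}=\sum_{y\in\Z}t^{|y|}z_l^y\quad(l\leq\kappa),\qquad t^{-y}-t^y\quad(1\leq y\leq A).$$
So the lift of the representation induced from $\mathrm{SO}(2\kappa)$ has character $b_X\wedge U_A^-$.

On the other component, $g$ has eigenvalues $1,-1$ and $z_l^{\pm1}$ for $l<\kappa$, and Weyl's formula is of type $C_{\kappa-1}$. The columns become $\sum_{y>0}t^y(z_l^y-z_l^{-y})$, $1$ and $t^{-y}+t^y$. Hence $[\theta(\sigma_X^0)]-[\theta(\sigma_X^1)]=b_X\wedge U_A^+$. The overall signs are fixed by the terms of least degree.
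\end{proof}

\subsection{Archimedean packets}

Consider a real Arthur parameter for $\Sp_{2n}$ with integral infinitesimal character,
$$\psi=\psi_u\oplus\bigoplus_{l\geq1}I_{w_l}[d_l],\qquad w_1\geq w_2\geq\dots>0,$$
where $\psi_u$ is a sum of terms $\chi[d]$ with $\chi\in\{1,\sgn\}$ and $d$ odd. Let $\Sigma_l$ be the segment of $d_l$ integers centred at $w_l$. We call $\psi$ \emph{adapted to $m$} if the following three conditions hold.
\begin{enumerate}
\item $\psi_u$ is $\chi[2A+1]$, or $\chi[2A+1]\oplus\chi'[2B+1]\oplus\chi''[1]$ with $A\geq B$, where $\chi=\sgn^\kappa$ and $\kappa=n-A$. We call $\chi[2A+1]$ the \emph{main summand}.
\item The $\Sigma_l$, together with $\Sigma_0=\{0,\dots,B\}$ in the second case, are pairwise disjoint. If $A>0$, their union $X=\{x_1>\dots>x_\kappa\}$ has no negative element.
\item One of the following holds.
\begin{itemize}
\item $\{\tau_i\}=X\cup\{-1,\dots,-A\}$. We then put $\iota=0$.
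\item $0\in X$, the least positive integer $y\notin X$ is at most $A$, and $\{\tau_i\}$ is obtained from the set above on replacing $-y$ by $y$. We then put $\iota=1$.
\end{itemize}
\end{enumerate}
If $A\geq1$ then $A=n-k$, except when $\iota=1$ and $y=A$, in which case $A=n-k+1$. Since $\det\psi=1$, we have $\chi'\chi''=\sgn^{B+1}$.

For $l\geq1$ let $s_l$ be the element acting by $-1$ on $I_{w_l}[d_l]$. When $\psi_u$ has three summands, let $s_0$ act by $-1$ on $\chi'[2B+1]\oplus\chi''[1]$, and let $s'$ act by $-1$ on $\chi[2A+1]\oplus\chi'[2B+1]$. These elements generate the component group of $\psi$. Set
\begin{equation}\label{signs}
\langle s_l\rangle=\prod_{x_i\in\Sigma_l}(-1)^{i-1}\quad(l\geq0),\qquad
\langle s'\rangle=\begin{cases}(-1)^\iota&\text{if }\chi=\chi',\\(-1)^{\iota+\kappa-1}&\text{otherwise.}\end{cases}
\end{equation}

We use three results of Mœglin and Renard. Let $D=\sum d_l$.
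\begin{itemize}
\item[(MR1)] (\cite{MR1,MR2}; see also \cite[\S4]{MR3}.) The multiset $\Pi_\psi$ consists of the constituents of unitary modules $V$, one for each choice of signatures $p_l+q_l=d_l$ and of $\pi_0\in\Pi_{\sgn^D\otimes\psi_u}$. The module $V$ is cohomologically induced, in the weakly fair range, from $\prod\mathrm U(p_l,q_l)\times\Sp_{2n-2D}(\R)$. The inducing datum is $\pi_0$ times the characters given by the $\Sigma_l$. For all parameters $w_1^+\gg w_2^+\gg\dots\gg0$ with $w_l^+-w_l\in\Z$, the corresponding module $V^+$ is irreducible and unitary, and $V$ is a translate of $V^+$. The character of the component group attached to $V$ does not depend on the $w_l$.
\item[(MR2)] (\cite[\S\S5, 7, 8]{MR3}.) The packet of $\chi_0[2A+1]\oplus\chi_0'[2B+1]\oplus\chi_0''[1]$, with $A\geq B$, contains a lowest weight module if and only if a largest summand has character $\sgn^{B+1}$. These modules are then the lifts $\theta(\det^\iota)$ from $\mathrm O(2B+2)$, with $\iota=0$ if $A=B$ and $\iota\in\{0,1\}$ otherwise. Each occurs once. The packet of a single summand is the trivial representation.
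\item[(MR3)] (\cite[\S18]{MR3}, with (MR1).) Choose the Whittaker datum for which the holomorphic discrete series have signs $+,-,+,\dots$. If all $q_l$ vanish and $\pi_0$ is as in (MR2), the character attached to $V$ is \eqref{signs}. Here the segments are listed in the order $\Sigma_1,\Sigma_2,\dots$, with $\Sigma_0$ last.
\end{itemize}

\begin{prop}\label{proplocal}
The module $\LL(m)$ belongs to $\Pi_\psi$ if and only if $\psi$ is adapted to $m$. It then occurs once, with the character \eqref{signs}.
\end{prop}
\begin{proof}
Suppose that $\LL(m)$ occurs in some $V$. In its infinitesimal character, $0$ has multiplicity at most $3$ and $1$ has multiplicity at most $2$. So $\psi_u$ has one or three summands, and in the latter case one of them has dimension $1$.

The module $V$ is a direct summand of $V^+\otimes F$ for some finite-dimensional $F$. Hence $V^+$ is a quotient of $\LL(m)\otimes F^*$. It is therefore a unitary lowest weight module, and all its $K$-types have non-negative coordinates. Let $\mu$ be any $\mathrm U(n-D)$-type of $\pi_0$, and take the $w_l^+$ large with respect to $\mu$. The bottom layer of $V^+$ \cite[Theorem 5.80]{KnV} contains a $K$-type with $q_l$ coordinates $-w_l^++O(1)$ for each $l$, and with the coordinates of $\mu+\sum(p_l-q_l)$. So all $q_l$ vanish, and $\mu\geq-D$. Thus $\pi_0$ is a lowest weight module, and it is given by (MR2).

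For such data Blattner's formula reads $[V]=b_{\Sigma_1}\wedge b_{\Sigma_2}\wedge\dots\wedge[\pi_0]$. By Lemma \ref{lemchar}, $[\pi_0]$ is $U_A^-$ or $\frac12b_{\Sigma_0}\wedge(U_A^-+(-1)^\iota U_A^+)$. The product vanishes if two segments meet. It also vanishes if $A>0$ and $X$ has a negative element, since then $\pm1\in X$.

Otherwise, if $X\subset\Z_{\geq0}$, Lemma \ref{lemchar} identifies $V$. It is $\theta(\sigma_X)$ or $\theta(\sigma^0_X)\oplus\theta(\sigma^1_X)$ when $\psi_u$ has one summand, and $\theta(\sigma_X^\iota)$ when it has three. The terms of least degree give condition 3, and $\theta(\sigma_X^1)$ vanishes exactly when $\{1,\dots,A\}\subset X$.

Finally let $A=0$ and $\min X=-A'<0$. Then $X\supset\{-A',\dots,A'\}$. So $[V]=b_X$ equals $[\theta(\sigma^0_{X\cap\Z_{\geq0}})]$, and $V$ is irreducible with $\{\tau_i\}=X$. In all cases the character is given by (MR3).
\end{proof}

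\subsection{The multiplicity formula}\label{secPsi}

Let $\psi=\boxplus_i\pi_i[d_i]$ be a level one discrete parameter for $\Sp_{2n}$, as in \cite[\S4.1]{Tai}. If its infinitesimal character is integral, the $\pi_{i,\infty}$ are tempered by Clozel's purity lemma, so $\psi_\infty$ has the shape considered above. For a set $J$ of blocks of even total dimension, let $s_J$ act by $-1$ on these blocks. Arthur's character is
$$\epsilon_\psi(s_J)=\prod_{i\in J,\ i'\notin J}\epsilon(\pi_i\times\pi_{i'})^{\min(d_i,d_{i'})}.$$
In level one these root numbers depend only on the real components, and they equal $1$ when $\pi_i$ and $\pi_{i'}$ have the same type.

Define $\Psi_m$ as the set of $\psi$ such that $\psi_\infty$ is adapted to $m$ and $\langle s_J\rangle=\epsilon_\psi(s_J)$ for all $J$. Arthur's theorem, in the form \cite[Theorem 4.1.2]{Tai}, and Proposition \ref{proplocal} give the following.

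\begin{prop}\label{propL2}
The space $M_m^2$ has a basis of eigenforms $(f_\psi)_{\psi\in\Psi_m}$. They have distinct systems of eigenvalues, and $L(s,f_\psi)=L(s,\psi)$.
\end{prop}

\section{Application to dimensions}

\subsection{Proof of Theorem \ref{thmA}}

For a parameter $\psi$ and $y\geq1$, put $\nu(y)=\ord_{s=y}L(s,\psi)$. Telescoping gives
$$\mu(y):=\nu(y)-\nu(y+1)=\sum_{\pi[d]}\ord_{s=y-(d-1)/2}L(s,\pi).$$
A block $[2y-1]$ contributes $-1$, and any other block contributes a non-negative number. The non-vanishing in (R) says that the blocks other than $[a]$ and $[a-2]$ contribute $0$ at $y=n-k$.

Cusp forms are square-integrable and form a Hecke-stable subspace. So for part 1 we must show that $f_\psi$ is non-cuspidal if and only if (R) holds.

\emph{Necessity of \textup{(R)}.} Let $g=\Phi^jf_\psi$ be non-zero and cuspidal, with $j\geq1$ and parameter $\psi_g$. Then $k$ is even, and square-integrability gives $j\geq2h$, hence $k<n$. Below, $\mu$ refers to $\psi_g$.

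Let $h\leq0$. Theorem \ref{thmB} gives $\mu(1-h)<0$, so $\psi_g$ contains $[1-2h]$. By (Z), $\psi$ is obtained on replacing this block by $[a]$. We claim that $\psi_g$ has no block $[2y-1]$ with $y\geq2-h$. Indeed, as $m_r\geq k$, such a block would be the main summand, with $A=1-h$. Its character would be $\sgn^{k-1}\neq1$, which is absurd. So $\mu(y)\geq0$ for $y\geq2-h$. The inequalities of Theorem \ref{thmB} now force $\mu(1-h)=-1$, and $\mu(y)=0$ for $1-h<y\leq n-k$. This gives (R).

Let $h\geq1$. By (Z), $\psi=\psi_g\boxplus[a]\boxplus[2h-1]$. Since $m_r>r$, the only possible block $[d]$ in $\psi_g$ is $[1]$. It does not occur when $h=1$, because the blocks of $\psi$ are distinct. So $\mu(y)\geq0$ for $y\geq h$, and condition (c) forces $\mu(n-k)=0$. This gives (R).

\emph{Sufficiency of \textup{(R)}.} Assume (R). A main summand $\sgn[a+2]$ would come from a block $\pi[a+2]$ with the trivial zero $L(-1,\pi)=0$. A second summand $1[a]$ would come from a block $\pi[a]$ with $L(0,\pi)=0$. Hence $[a]$ gives the main summand, $A=n-k$ and $\kappa=k$. Moreover $\chi'=\sgn$ if $B=A$.

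Also $\epsilon(\pi)=1$ for each block $\pi[a-1]$. So $\epsilon_\psi$ is unchanged when $[a]$ is replaced by $[a-2]$. If both these blocks occur, its values on the remaining blocks are unchanged when both are deleted.

It is enough to find a cuspidal $g$ that lifts to a square-integrable form with the eigenvalues of $\psi$. By Proposition \ref{propL2}, that form is then a multiple of $f_\psi$.

\smallskip
\emph{First case: $[a-2]$ is not a block of $\psi$.} Let $\psi^-$ be obtained on replacing $[a]$ by $[a-2]$, and let $m^-=(m_1,\dots,m_{n-1})$. We check that $\psi^-\in\Psi_{m^-}$.

If $\psi_u$ has one summand or $B<A$, then $\psi^-_\infty$ is adapted to $m^-$ with the same $X,\kappa,\iota$, so the signs \eqref{signs} are unchanged. If $B=A$, it is adapted with main summand $\sgn[a]$, with $X\smallsetminus\{A\}$ in place of $X$, with $\kappa=k-1$ and $\iota=1$. The signs $\langle s_l\rangle$ for $l\geq1$ are unchanged, and $\langle s'\rangle=-1$ for both parameters. The element acting by $-1$ on $\sgn[a]\oplus\chi''[1]$ has sign $\prod_{i=k-A}^k(-1)^{i-1}$ for $\psi$. For $\psi^-$ it has sign $-\prod_{i=k-A}^{k-1}(-1)^{i-1}$. These agree because $k$ is even.

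If $f_{\psi^-}$ is cuspidal, take $g=f_{\psi^-}$. Then $h=1-A$ and $\mu(A)=-1$, so $g$ lifts to depth $1$.

Otherwise $m_{n-1}$ is even and smaller than $n-1$, so $A\geq2$. Since $\psi^-$ contains $[a-2]$, adaptedness gives $m_{n-1}\leq k+1$, whence $m_{n-1}=k$. Let $g=\Phi^{j-1}f_{\psi^-}$ be non-zero and cuspidal. It lifts to depth $j-1\geq2h$. By the description of $\psi_g$ above and by (R), $\mu(A)=0$. So Theorem \ref{thmB} shows that $g$ lifts to depth $j$.

\smallskip
\emph{Second case: $[a-2]$ is a block of $\psi$.} Then $B=A-1$ and $\iota=0$, so the last $2A$ entries of $m$ equal $k$. Put $r=n-2A$, so that $h=A$. Let $\psi^-$ be $\psi$ without $[a]$ and $[a-2]$. The signs $\langle s_l\rangle$ for $l\geq1$ are unchanged, so $\psi^-\in\Psi_{(m_1,\dots,m_r)}$. The form $g=f_{\psi^-}$ is cuspidal, since $m_r>r$ or $r=0$.

We check the conditions of Theorem \ref{thmB} for $j=2h$. The sign condition for the complement of $[a]$ in $\psi$ is
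\begin{equation}\label{hasse}
(-1)^{k/2}=\prod_{\pi[d],\ d\text{ even},\ d>a}\epsilon(\pi).
\end{equation}
Now $\nu(h)$ is the sum of the central orders over the blocks with $d$ even and $d\geq a-1$. Hence $\eta=0$ by (R) and \eqref{hasse}. Also $\mu(h)=0$, which gives (c).

It remains to see that $N(i)\geq1$ for $0<i<h$. We have $N(i)\geq\lceil i/2\rceil$, unless $i=h-1$ and $[1]$ is a block of $\psi^-$, in which case $N(i)\geq\lceil i/2\rceil-1$. That block forces $r$, and therefore $h$, to be even. So only $h=2$ needs attention. There the sign condition for the complement of $[1]$ in $\psi^-$ is $(-1)^{r/2}=\prod_{d\text{ even}}\epsilon(\pi)$. Compare it with \eqref{hasse}, using $r=k-2$ and (R). We find that some block $\pi[2]$ has $\epsilon(\pi)=-1$. Its central value vanishes, so $N(1)\geq1$. This proves part 1.

\smallskip
\emph{Part 2.} Filter $M_m(\Gamma_n)$ by the kernels of the powers of $\Phi$. The graded pieces are $S_m(\Gamma_n)$ and the spaces $\Phi^{n-r}M_m(\Gamma_n)\cap S_{(m_1,\dots,m_r)}(\Gamma_r)$. These are Hecke-stable, hence spanned by eigenforms. Apply Theorem \ref{thmB} and part 1.

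\smallskip
\emph{Part 3.} The positive weights of each $\pi_i$ are distinct, because the segments are disjoint. Its central character is trivial in level one. So $\pi_i$ belongs to one of the three families or is irregular.

If $\pi_{i,\infty}$ contains three characters, then $A=B=0$ and $k=n$. Suppose that it contains two equal characters. Since $\chi'\neq\chi''$ when $B=0$, they give the two largest summands of $\psi_u$. Hence $A=B=n-k$ and $d_i=a$. Then $\{\tau_i\}\supset\{-A,\dots,A\}$, that is $m_{2k-n}=k$. The dimension of $\pi_i$ is $2$ modulo $4$. It is not $2$, as there is no Maass cusp form of eigenvalue $1/4$ for $\mathrm{SL}_2(\Z)$. So $6a\leq2n$.

Finally let $g$ lift and suppose that $\psi_g$ has an irregular constituent. Then $m_r\leq r$, so $h\leq0$ and $[1-2h]$ is a block of $\psi_g$. It must give the remaining one-dimensional summand of $\psi_u$. Thus $h=0$ and $A=B=0$, and this summand is $\sgn^{r-1}$. That is not the trivial character, because $r=k$ is even. \qed

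\subsection{Examples in low genus}

\begin{coro}
Let $m_n<n\leq4$. Then $S_m(\Gamma_n)=0$, unless $n=4$ and $m=(\ell,\ell,\ell,3)$. In that case $\dim S_m(\Gamma_4)=\dim S_{\ell-1}(\Gamma_1)$.
\end{coro}
\begin{proof}
If $A=0$, some segment has a negative element. For reasons of dimension this needs a block $\pi[4]$ with $\pi\in S(\frac12)$, and this set is empty.

So the main summand comes from a block $\pi[2A+1]$ with $A\geq1$. If $\pi=1$, then $\kappa\in\{0,2\}$. The value $\kappa=0$ gives the constants. For $\kappa=2$, the complement of this block has local sign $-1$ while $\epsilon_\psi=1$. Otherwise $\psi=\pi[3]$ with $\pi\in O_o(w)$, and $m=(w+2,w+2,w+2,3)$. We conclude using $|O_o(w)|=\dim S_{w+1}(\Gamma_1)$ \cite[\S6]{Tai}.
\end{proof}

\begin{coro}\label{corsix}
For $\ell\geq4$, the dimension of $S_{(\ell,\ell,\ell,\ell,4,4)}(\Gamma_6)$ is the number of normalised eigenforms in $S_{2\ell-4}(\Gamma_1)$ whose L-function vanishes at the centre.
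\end{coro}
\begin{proof}
As above, $A=0$ is impossible, so $A\in\{2,3\}$. For reasons of dimension the main summand comes from $[2A+1]$. Then $\kappa$ is even, so $\psi=[5]\boxplus\psi'$ with $\dim\psi'=8$. The blocks of $\psi'$ have $d\leq4$, and those with $d\leq3$ satisfy the non-vanishing in (R). So (R) fails exactly when $\psi'=\pi[4]$ and $L(\frac12,\pi)=0$. The weight imposes $\pi\in S(\ell-\frac52)$. The sign condition always holds, since $(-1)^{0+1+2+3}=\epsilon(\pi)^4$.
\end{proof}

For odd $\ell$ this dimension is $\dim S_{2\ell-4}(\Gamma_1)$; for instance it is $1$ for $\ell=11$. For even $\ell$, the vanishing of the space is equivalent to the conjectured non-vanishing of central values in weight $2\ell-4$.

\section{Reliability}

No computer calculation is used above. Since the statements depend on signs, we record some comparisons with known results.
\begin{enumerate}
\item For $k\geq n+1$ we have $A=0$ and $X=\{\tau_i\}$, and condition (R) never holds. We recover the description in \cite[\S5]{Tai}.
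\item Take $r=0$ in Theorem \ref{thmB}. The form $1$ lifts to every genus if $4\mid k$, as the theta series of even unimodular lattices show. It does not lift at all if $k=2$. For $k\equiv2\bmod4$ and $k\geq6$ it lifts exactly up to genus $2k-4$, in agreement with the behaviour of Hecke summation \cite{We2}.
\item Let $\Delta_{2w}$ denote the element of $S(w)$ for $2w=11,17$. The parameters $\Delta_{17}[8]\boxplus[9]\boxplus[7]\boxplus[1]$ and $\Delta_{11}[12]\boxplus[25]$ lie in $\Psi_m^\cusp$ for the scalar weight $13$, in genus $16$ and $24$ respectively. Both have $\iota=1$, and for the first one $\langle s'\rangle=-1=\epsilon(\Delta_{17})^{8+7}$. These are the two genera $n\geq13$ for which $S_{13}(\Gamma_n)\neq0$ according to \cite{CT}.
\end{enumerate}

\end{document}
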